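# Ordinal Market Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which cooperative games without side payments arise from exchange economies with finitely many goods and continuous, convex, strongly monotone preferences. A game, described by its individually rational payoffs, arises in this way if and only if it is *non-level* and *strictly balanced*. The economy can be chosen so that the number of goods depends only on the number of players, and so that its competitive payoffs are exactly the core. Scarf's balancedness condition is not enough: we exhibit a totally balanced three-player game that no economy with continuous quasiconcave utilities generates. We also show that every compact non-level payoff set is a utility possibility set.

## 1 Introduction

An exchange economy defines a cooperative game, in which each coalition is assigned the utility vectors that its members can reach by trading among themselves. We ask when a given game has an economy behind it. Shapley and Shubik (1969) answered this question for transferable utility, and work in the 1970s extended their answer to concave utility functions. Both settings are cardinal. In the standard ordinal model, preferences are only continuous, convex and monotone. For that model Scarf (1967) found a necessary condition, but to our knowledge no characterization has been available, even for the payoff set of a single coalition. We provide one for *classical* economies: those with finitely many goods and continuous, quasiconcave, strongly monotone utility functions.

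The characterization uses two axioms. The first, *non-levelness*, is familiar from bargaining theory. If one member of a coalition accepts less than she could have had, the coalition can turn her concession into a gain for every member.

The second axiom concerns part-time coalitions. Suppose that three traders each spend half of their time with each of the other two, and that every pair can deliver certain target utilities to its members. Scarf observed that the three together can then deliver the targets, by averaging the bundles. Now suppose that one pair can exceed its targets. That pair has goods to spare, and half of those goods are still spare after averaging. So the three traders together can exceed all of the targets. *Strict balancedness* requires that a surplus never disappear when coalitions are combined in this way.

Our main theorem says that classical economies impose no other restriction. For any game that satisfies the two axioms, we construct utility functions of the form

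$$u_i(y)=\inf_a\big[a_i+\theta\big(p(a)\cdot y-w_i(a)\big)\big].$$

Here $a$ runs over the efficient payoffs of all coalitions, $p(a)$ is a price vector, $w_i(a)$ is an income, and $\theta$ is an increasing function with $\theta(0)=0$. Each $a$ caps the utility of any bundle that is affordable at the corresponding prices and income. There is a continuum of such caps, and the payoff sets need not be convex or smooth. The main difficulty is to accommodate all of the caps with finitely many goods. We first solve the problem at a fixed level of accuracy. We then show that the solutions for infinitely many levels of accuracy can share one finite-dimensional commodity space.

We obtain two further results. First, the literal converse of Scarf's observation is false for continuous preferences, whether or not they are monotone. Second, a Pareto frontier can have any non-level shape, so convexity of preferences leaves no trace on it.

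### 1.1 Related literature

Shapley and Shubik (1969) prove that the market games with transferable utility are the totally balanced games. Without side payments, Billera and Bixby (1973b, 1974), Billera (1974) and Mas-Colell (1975) give representation theorems for markets with concave utilities. Their games have convex payoff sets and satisfy a cardinal form of balancedness. Our axioms are ordinal: they are unaffected by continuous, strictly increasing rescalings of individual utilities that fix zero. Inoue (2013) represents general games by giving each coalition its own production technology, a device that pure exchange does not allow.

The closest earlier work is that of Weber (1977, 1978), who took up the representation problem for quasiconcave utilities and studied the attainable set of the grand coalition. In the concave case these sets had been characterized by Billera and Bixby (1973a). Weber (1977) shows that every finite union of translated negative orthants is attainable with continuous, monotone, quasiconcave utilities. Weber (1978) represents the compactly generated sets that become convex when the axes are rescaled. Billera and Weber (1979) find a dense family of sets that need at most $n(n-1)/2$ goods. Density does not give an exact representation, because the approximating economies may degenerate in the limit. We represent every non-level set exactly, and we treat all coalitions at once.

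Shapley and Shubik (1975) show that a totally balanced game with transferable utility has a market whose competitive payoffs fill the core. With concave utilities and no side payments, the corresponding results concern the inner core (Qin, 1993; Brangewitz and Gamp, 2014). In the ordinal setting the whole core is recovered.

The proof borrows several ideas. The use of one good for each player comes from the direct market of Shapley and Shubik (1969). The utility functions are lower envelopes in the manner of Afriat (1967). The exponential weights in Lemma 3 are a rescaling of the axes, in the spirit of Weber (1978). The use of finer and finer grids with rapidly shrinking perturbations recalls Kolmogorov's (1957) superposition theorem.

## 2 Preliminaries

Let $N=\{1,\dots,n\}$. A **coalition** is a nonempty subset of $N$. We write $x\ge y$ if the inequality holds in every coordinate, and $x\gg y$ if it is strict in every coordinate. The restriction of $x$ to $S$ is $x_S$, the indicator vector of $S$ is $\mathbf 1_S$, and $\|\cdot\|$ is the maximum norm. For $r\in\mathbb R^N$, let $r(S)=\sum_{i\in S}r_i$.

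A **payoff set** for $S$ is a nonempty compact set $W\subseteq\mathbb R^S_+$ such that $x\in W$ and $0\le x'\le x$ imply $x'\in W$. Its **improvable part** and its **frontier** are

$$W^\circ=\{x\in\mathbb R^S_+:\ x\ll x'\text{ for some }x'\in W\},\qquad \partial W=W\setminus W^\circ .$$

A **game** $V$ assigns a payoff set $V(S)$ to every coalition $S$. Its **core** is the set of $x\in V(N)$ such that $x_S\notin V(S)^\circ$ for every $S$.

An **economy** consists of a number $m\ge1$ of goods, endowments $\omega_i\in\mathbb R^m_+$, and utility functions $u_i:\mathbb R^m_+\to\mathbb R$. An **allocation for $S$** is a list of bundles $y_i\in\mathbb R^m_+$, $i\in S$, with $\sum_{i\in S}y_i=\sum_{i\in S}\omega_i$. The economy **generates** $V$ if, for every $S$,

$$V(S)=\{x\in\mathbb R^S_+:\ \text{some allocation for }S\text{ has }u_i(y_i)\ge x_i\text{ for all }i\in S\}.$$

The economy is **classical** if each $u_i$ is continuous, quasiconcave and strongly monotone, and is normalized so that $u_i(0)\le0\le u_i(\omega_i)$. Strong monotonicity means that $y\ge y'$ and $y\ne y'$ imply $u_i(y)>u_i(y')$.

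A game thus records the payoffs at or above a reference level, which we call zero. If $u_i(ω_i)=0$ for every $i$, these are exactly the individually rational payoffs. Our normalization also permits lower reference levels.

A **competitive payoff** is the utility vector of an allocation $(y_i)$ for $N$ such that, for some prices $p$, each $y_i$ maximizes $u_i$ on $\{y\in\mathbb R^m_+:p\cdot y\le p\cdot\omega_i\}$.

A family $\mathcal B$ of coalitions is **balanced on $T$** if $\sum_{S\in\mathcal B}\gamma_S\mathbf 1_S=\mathbf 1_T$ for some weights $\gamma_S>0$. A game is **totally balanced** if, whenever $\mathcal B$ is balanced on $T$ and $x\in\mathbb R^T_+$ satisfies $x_S\in V(S)$ for all $S\in\mathcal B$, we have $x\in V(T)$. This is the condition that Scarf (1967) derives from convexity of preferences.

## 3 On the games of classical economies

The first axiom rules out frontiers that contain a segment parallel to an axis.

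> **Non-levelness:** For every coalition $S$, if $x\in V(S)$, $0\le x'\le x$ and $x'\ne x$, then $x'\in V(S)^\circ$.

We use the same term for a single payoff set with this property. The second axiom says that a surplus in one member of a balanced family is a surplus for the whole group.

> **Strict balancedness:** Let $\mathcal B$ be balanced on a coalition $T$, and let $x\in\mathbb R^T_+$. If $x_S\in V(S)$ for all $S\in\mathcal B$, and $x_S\in V(S)^\circ$ for at least one $S\in\mathcal B$, then $x\in V(T)^\circ$.

Together the axioms imply total balancedness. Indeed, suppose that $x\neq0$ and that $x_S\in V(S)$ for all $S\in\mathcal B$. For $0\le t<1$, non-levelness makes some $tx_S$ improvable. Hence $tx\in V(T)$, and $V(T)$ is closed.

**Theorem 1.** *Let $V$ be a game with $n$ players. The following are equivalent:*

1. *$V$ satisfies non-levelness and strict balancedness.*
2. *$V$ is generated by a classical economy.*
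3. *$V$ is generated by a classical economy that has at most $9n^2\,10^n$ goods, gives all traders the same strictly positive endowment, and has the core of $V$ as its set of competitive payoffs.*

Theorem 1 is proved in the appendix.

## 4 The limits of total balancedness

Strict balancedness cannot be replaced by Scarf's condition. Consider the three-player game $V^*$ with $V^*(\{i\})=\{0\}$ for each $i$, and

$$
\begin{aligned}
V^*(\{1,2\})&=\{x\ge0:x_1+x_2\le2\}, & V^*(\{1,3\})&=\{x\ge0:x_1+x_3\le2\},\\
V^*(\{2,3\})&=\{x\ge0:x_2+x_3\le4\}, & V^*(N)&=\{x\ge0:2x_1+x_2+x_3\le4\}.
\end{aligned}
$$

The vector $(1,1,1)$ is feasible for every pair and improvable for $\{2,3\}$, but it lies on the frontier of $V^*(N)$. By Theorem 1, no classical economy generates $V^*$. Dropping monotonicity does not help.

**Theorem 2.** *The game $V^*$ is non-level and totally balanced. It is not generated by any economy with continuous quasiconcave utility functions.*

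Theorem 2 is proved in the appendix.

## 5 Utility possibility sets

When only the grand coalition is of interest, strict balancedness imposes no restriction.

**Corollary 1.** *Let $n\ge2$. A payoff set $W\subseteq\mathbb R^N_+$ is the set of individually rational payoffs of a classical economy, normalized by $u_i(\omega_i)=0$, if and only if it is non-level. The economy can be chosen so that every point of $\partial W$ is a competitive payoff.*

Weber (1977) works with the whole **attainable set**, which consists of all $x\in\mathbb R^N$ such that some allocation for $N$ has $u_i(y_i)\ge x_i$ for every $i$. The next result is stated in those terms.

**Corollary 2.** *For every non-level payoff set $W\subseteq\mathbb R^N_+$, the set $W-\mathbb R^N_+$ is the attainable set of an economy with continuous, nondecreasing, quasiconcave utility functions. The number of goods is bounded in terms of $n$ alone.*

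Both corollaries are proved in the appendix.

## 6 Conclusion

Non-levelness and strict balancedness are the only restrictions that a classical exchange economy places on the individually rational payoffs of its coalitions. Any example about such payoffs that satisfies the two axioms is therefore an example about an economy with finitely many goods. In particular, every compact non-level bargaining problem is a problem of dividing goods among agents with convex preferences.

Two questions remain. Our bound on the number of goods is exponential in $n$, and we do not know the true order of growth. Also, preferences that are only weakly monotone can generate frontiers with level parts, and we have not characterized the games of this larger class.

## Appendix

We begin with notation and five lemmas. In Lemmas 1–3, $V$ is non-level and strictly balanced. Multiplying all payoffs by a positive constant, we assume that $V(S)\subseteq[0,\frac14]^S$ for every $S$.

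**Distance to the frontier.** For $a\in\mathbb R^S$, let

$$g_S(a)=\min_{x\in V(S)}\ \max_{j\in S}\,(a_j-x_j).$$

This function is nondecreasing and $1$-Lipschitz. For $a\ge0$, we have $a\in V(S)$ if and only if $g_S(a)\le0$, and $a\in V(S)^\circ$ if and only if $g_S(a)<0$. For $a\in\mathbb R^N$ we write $g_S(a)$ for $g_S(a_S)$.

**Targets.** A *target* is a vector $a\in\mathbb R^N$ for which there is a coalition $T$ with $a_T\in\partial V(T)$ and $a_j=\frac12$ for all $j\notin T$. The coalition is determined by $a$, and we denote it by $T(a)$. The set $A$ of targets is compact and contains the core. If $S\not\subseteq T(a)$, then $g_S(a)\ge\frac14$.

**Grids.** For an integer $\ell\ge0$, let $[t]_\ell=\lfloor2^\ell t\rfloor$. The *$\ell$-cells* of $[0,1)^S$ are the cubes on which the index vector $([x_j]_\ell)_{j\in S}$ is constant. Two points, or their cells, are *$\ell$-adjacent* if their index vectors differ by at most one in every coordinate. Then

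$$\|a-x\|\le2^{-\ell}\ \Longrightarrow\ a\text{ and }x\text{ are }\ell\text{-adjacent}\ \Longrightarrow\ \|a-x\|<2^{1-\ell}.\tag{1}$$

In particular, adjacency in one grid implies adjacency in every coarser grid. Any two points are $0$-adjacent.

**Kernels.** Put $\rho=4n+1$. An *$\ell$-kernel* on $[0,1)^S$ is a function $\kappa(a,x)=\alpha(a)\cdot\beta(x)$, where $\alpha,\beta:[0,1)^S\to\mathbb R^\rho$ are constant on $\ell$-cells.

**Cases.** A *case* is a quadruple $(a,S,x,i)$ with $a\in A$, $x\in V(S)$ and $i\in S$. Suppose that we are given a map $a\mapsto r^a$ from $A$ to $\mathbb R^N$, and a function $\kappa^{S,j}$ on $[0,1)^S\times[0,1)^S$ for each coalition $S$ and each $j\in S$. Define

$$B[r,\kappa](a,S,x,i)=\frac{r^a(S)}{|S|}+\sum_{j\in S}\Big(\kappa^{S,j}(a_S,x)-\kappa^{S,i}(a_S,x)\Big).$$

This expression is linear in $(r,\kappa)$. In the economy that we construct, it will measure how far $i$'s bundle, when $S$ delivers $x$, exceeds her budget at the target $a$. We need it to be positive when $x_i>a_i$.

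**Lemma 1.** *For every $\delta>0$ there is $\eta>0$ with the following property. If $a\in[0,1]^S$, $x\in V(S)$, $g_S(a)\ge-\eta$ and $\|a-x\|\ge\delta$, then $a_j-x_j>\eta$ for some $j\in S$.*

*Proof.* Otherwise, let $\eta\to0$ and pass to a subsequence along which $S$ is fixed and $a$ and $x$ converge. In the limit, $x\in V(S)$, $0\le a\le x$, $a\ne x$ and $g_S(a)\ge0$. This contradicts non-levelness. ∎

**Lemma 2.** *For every $\eta>0$ there are $\sigma>0$ and a map $r:A\to\mathbb R^N$ with finite range such that, for all $a\in A$ and all coalitions $S$:*

- *(a) $r^a(T(a))=0$, and $r^a=0$ if $a$ is in the core;*
- *(b) $r^a(S)\ge0$ if $g_S(a)\le\sigma$;*
- *(c) $r^a(S)\ge n$ if $g_S(a)\le-\eta$.*

*Proof.* For $a\in A$ and $\sigma>0$, put

$$\mathcal S(a)=\{S:g_S(a)\le\sigma\},\qquad \mathcal S_0(a)=\{S:g_S(a)\le-\eta\}.$$

We claim that, for some $\sigma\in(0,\frac14)$ and every $a\in A$, no subfamily of $\mathcal S(a)$ that is balanced on $T(a)$ contains a member of $\mathcal S_0(a)$. If not, let $\sigma\to0$. Pass to a subsequence along which the coalition $T$, the family $\mathcal B$ and the member $S_0$ are fixed, and the targets converge to some $a$. Then $a_T\in\partial V(T)$, $a_S\in V(S)$ for all $S\in\mathcal B$, and $a_{S_0}\in V(S_0)^\circ$. This contradicts strict balancedness.

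Fix such a $\sigma$ and a target $a$, and write $T=T(a)$. Every member of $\mathcal S(a)$ is a subset of $T$, and $T\in\mathcal S(a)$. Consider the convex cone of vectors $r\in\mathbb R^N$ with $r(T)\le0$ and $r(S)\ge0$ for all $S\in\mathcal S(a)$. On this cone, $r(T)=0$.

Let $S_0\in\mathcal S_0(a)$. If $r(S_0)\le0$ throughout the cone, then Farkas' lemma gives $\nu\ge0$ and $\mu_S\ge0$ such that

$$\nu\mathbf 1_T=\mathbf 1_{S_0}+\sum_{S\in\mathcal S(a)}\mu_S\mathbf 1_S .$$

Necessarily $\nu>0$, and dividing by $\nu$ contradicts the claim. So the cone contains a vector with $r(S_0)\ge n$.

Let $r^a$ be the sum of one such vector for each $S_0\in\mathcal S_0(a)$. If $a$ is in the core, the sum is empty. We can make the choice depend only on $(T(a),\mathcal S(a),\mathcal S_0(a))$, so the range is finite. ∎

The next lemma solves the problem at one level of accuracy. The dimension $\rho$ of the kernels does not depend on that level.

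**Lemma 3.** *For every $\ell$ there are $\ell'>\ell$, a map $r:A\to\mathbb R^N$ with finite range that satisfies Lemma 2(a), and $\ell'$-kernels $\kappa^{S,j}$ with the following property. In every case with $x_i\ge a_i-2^{-\ell'}$, we have $B[r,\kappa]\ge0$. If in addition $a_S$ and $x$ are not $\ell$-adjacent, then $B[r,\kappa]\ge1$.*

*Proof.* Take $\eta$ from Lemma 1 with $\delta=2^{-\ell}$. Take $\sigma$ and $r$ from Lemma 2, applied to $\eta/2$. Choose $\ell'>\ell$ so that $\tau=2^{-\ell'}$ satisfies $3\tau\le\sigma$ and $2\tau\le\eta$. Let $\Lambda=1+\max_{a\in A}\|r^a\|$.

Fix $S$. For $a\in[0,1)^S$, let $\bar a$ be the lowest corner of the $\ell'$-cell of $a$. Then

$$g_S(a)-\tau\le g_S(\bar a)\le g_S(a).$$

For $a,x\in[0,1)^S$, put $\Delta_j=[a_j]_\ell-[x_j]_\ell$, and define

$$
\begin{aligned}
\chi(a,x)&=\sum_{j\in S}\Delta_j^2(\Delta_j^2-1),\\
c(a,x)&=\mathbb 1\{g_S(\bar a)\ge-\eta\}\,\chi(a,x)+\Lambda\,\mathbb 1\{g_S(\bar a)\ge2\tau\},\\
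e_j(a,x)&=(n+1)^{[a_j]_{\ell'}-[x_j]_{\ell'}},\\
\kappa^{S,j}(a,x)&=c(a,x)\,e_j(a,x).
\end{aligned}
$$

The function $\chi$ is zero on $\ell$-adjacent pairs and at least one on all other pairs.

Expanding $\chi$ shows that $c$ is a linear combination of the $4|S|+1$ functions $1$ and $[x_j]_\ell^{\,q}$, where $j\in S$ and $1\le q\le4$. The coefficients depend only on $a$. Also, $e_j$ is a function of $a$ times a function of $x$. All of these functions are constant on $\ell'$-cells. Hence $\kappa^{S,j}$ is an $\ell'$-kernel.

Now take a case with $x_i\ge a_i-\tau$, and evaluate the functions above at $(a_S,x)$. We claim that

$$B[r,\kappa]\ge\frac{r^a(S)}{|S|}+c.\tag{2}$$

This is clear if $c=0$. If $c>0$, then $a_j-x_j\ge2\tau$ for some $j\in S$. When the first term of $c$ is positive, this follows from (1) and Lemma 1. When the second term is positive, it follows from $\max_j(a_j-x_j)\ge g_S(a)\ge2\tau$. For this $j$ we have $e_j\ge(n+1)^2$, whereas $e_i\le n+1$. Therefore

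$$\sum_{j\in S}(e_j-e_i)\ge(n+1)^2-n(n+1)\ge1,$$

which proves (2).

If $g_S(a)>\sigma$, then $g_S(\bar a_S)\ge2\tau$. Thus $c\ge\Lambda$, and (2) gives $B[r,\kappa]\ge1$.

If $g_S(a)\le\sigma$, then $r^a(S)\ge0$, and (2) gives $B[r,\kappa]\ge0$. Suppose in addition that $a_S$ and $x$ are not $\ell$-adjacent. If $g_S(\bar a_S)\ge-\eta$, then $c\ge1$. Otherwise $g_S(a)<-\eta+\tau\le-\eta/2$, so $r^a(S)\ge n$. In both situations (2) gives $B[r,\kappa]\ge1$. ∎

The next lemma allows the same goods to be reused at every level. Put $D=5^n(3\rho+2)$.

**Lemma 4.** *Let $P,Y:[0,1)^S\to\mathbb R^D$. Suppose that, on each $\ell$-cell, the values of $P$ span at most $\rho+1$ dimensions, and so do the values of $Y$. Then there are linear maps $F_I,U_I:\mathbb R^\rho\to\mathbb R^D$, indexed by the $\ell$-cells $I$, such that*

$$(F_I\alpha)\cdot(U_J\beta)=\alpha\cdot\beta,\qquad P(a)\cdot(U_J\beta)=0,\qquad (F_I\alpha)\cdot Y(x)=0$$

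*whenever $I$ and $J$ are $\ell$-adjacent, $a\in I$, $x\in J$ and $\alpha,\beta\in\mathbb R^\rho$.*

*Proof.* Call two cells *close* if their index vectors differ by at most two in every coordinate. Each cell is close to at most $5^n$ cells, including itself.

Go through the cells in any order. For the cell $J$, choose a linear isometry $U_J$ whose range is orthogonal to

- the values of $P$ and of $Y$ on every cell close to $J$, and
- the range of $U_{J'}$ for every earlier cell $J'$ close to $J$.

These vectors span at most $2\cdot5^n(\rho+1)+(5^n-1)\rho=D-\rho$ dimensions, so the choice is possible.

Let $F_I$ be the sum of the maps $U_{J'}$ over all cells $J'$ that are $\ell$-adjacent to $I$. Any two cells adjacent to $I$ are close to each other. This gives the first and third identities. The second holds because $I$ is close to $J$. ∎

**Lemma 5.** *Let $\Gamma\subseteq\mathbb R^2$ be compact. Suppose that, for $(b,d)\in\Gamma$, $d\ge0$ implies $b\ge0$, and $d>0$ implies $b>0$. Then there is an increasing homeomorphism $\theta$ of $\mathbb R$ such that $\theta(0)=0$ and $\theta(b)\ge d$ for all $(b,d)\in\Gamma$.*

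*Proof.* Let

$$f(b)=\max\big(\{-1\}\cup\{d:(b',d)\in\Gamma\text{ for some }b'\le b\}\big).$$

This function is bounded and nondecreasing. By compactness, $f(b)<0$ for $b<0$, and $\lim_{b\downarrow0}f(b)\le0$. Let $b_0<0$ be a lower bound for the first coordinates of $\Gamma$. Set $\theta(0)=0$ and

$$
\theta(b)=
\begin{cases}
b+\displaystyle\int_1^2\max\{f(tb),0\}\,dt & \text{if } b>0,\\[2mm]
\min\{0,b-b_0\}+\displaystyle\int_b^0f(t)\exp(t)\,dt & \text{if } b<0.
\end{cases}
$$

The first integral equals $b^{-1}\int_b^{2b}\max\{f,0\}$. It is therefore continuous in $b$, and it tends to zero as $b\downarrow0$. Thus $\theta$ is continuous, strictly increasing, and unbounded in both directions.

For $b\ge0$ we have $\theta(b)\ge f(b)$. For $b_0\le b<0$ we have $\theta(b)\ge f(b)(1-\exp b)\ge f(b)$. ∎

### Proof of Theorem 1

Statement (3) plainly implies statement (2).

**Part 1: statement (2) implies statement (1).** Let a classical economy generate $V$. Say that $S$ *reaches $x\in\mathbb R^S_+$ with goods to spare* if there are bundles with $u_i(y_i)\ge x_i$ for all $i\in S$, such that $\sum_{i\in S}(\omega_i-y_i)$ is nonnegative and nonzero. In that event $x\in V(S)^\circ$, because sharing the spare goods equally raises every member's utility.

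Suppose that an allocation for $S$ has $u_i(y_i)\ge x_i$ for all $i$, and $u_j(y_j)>x_j$ for some $j$. Since $x_j\ge0\ge u_j(0)$, we have $y_j\ne0$. By continuity we can shrink $y_j$ slightly, so $S$ reaches $x$ with goods to spare. This proves non-levelness. It also shows that $S$ reaches every point of $V(S)^\circ$ with goods to spare.

Now let $\mathcal B$, $T$ and $x$ be as in strict balancedness, with weights $\gamma_S$. For each $S\in\mathcal B$, choose bundles $y_i^S$ that reach $x_S$ within the endowment of $S$. Do this with goods to spare for at least one $S$. Put

$$y_i=\sum_{S\in\mathcal B,\ S\ni i}\gamma_S\,y_i^S .$$

Quasiconcavity gives $u_i(y_i)\ge x_i$. Moreover,

$$\sum_{i\in T}(\omega_i-y_i)=\sum_{S\in\mathcal B}\gamma_S\sum_{i\in S}(\omega_i-y_i^S)$$

is nonnegative and nonzero. Hence $x\in V(T)^\circ$.

**Part 2: statement (1) implies statement (3).** We work with the rescaled game. Multiplying the utility functions by a constant undoes the rescaling.

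**Step One. Combining the levels.** Let $\ell_0=0$ and $\ell_1=1$. For each $k\ge1$, apply Lemma 3 with $\ell=\ell_k$. Denote the results by $\ell_{k+1}$, $r_k$ and

$$\kappa_k^{S,j}(a,x)=\alpha_k^{S,j}(a)\cdot\beta_k^{S,j}(x).$$

We construct numbers $1=\varepsilon_0\ge\varepsilon_1\ge\cdots>0$, maps $R_k:A\to\mathbb R^N$, and maps $P_k^{S,j},Y_k^{S,j}:[0,1)^S\to\mathbb R^D$. We start from $R_0=0$ and $P_0^{S,j}=Y_0^{S,j}=0$. Superscripts $(S,j)$ are omitted when a statement holds for all of them. The construction maintains the following property, which is trivial for $k=0$.

> $(H_k)$ Each of $P_k$ and $Y_k$ is constant on $\ell_{k+1}$-cells, and its values on any $\ell_k$-cell span at most $\rho+1$ dimensions.

Given $(H_{k-1})$, apply Lemma 4 to $P_{k-1}$ and $Y_{k-1}$ with $\ell=\ell_{k-1}$. For $a$ in the $\ell_{k-1}$-cell $I$ and $x$ in the $\ell_{k-1}$-cell $J$, set

$$P_k(a)=P_{k-1}(a)+\varepsilon_kF_I\alpha_k(a),\qquad Y_k(x)=Y_{k-1}(x)+\varepsilon_kU_J\beta_k(x).$$

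Also set $R_k=R_{k-1}+\varepsilon_k^2r_k$. The maps $P_k$ and $Y_k$ are constant on $\ell_{k+1}$-cells. On an $\ell_k$-cell, the old term of each is constant, and the new term lies in a subspace of dimension at most $\rho$. So $(H_k)$ holds for any choice of $\varepsilon_k$.

Let $K_k(a,x)=P_k(a)\cdot Y_k(x)$ and $B_k=B[R_k,K_k]$. By Lemma 4, $K_k=K_{k-1}+\varepsilon_k^2\kappa_k$ on $\ell_{k-1}$-adjacent pairs. Consequently

$$B_k=B_{k-1}+\varepsilon_k^2\,B[r_k,\kappa_k]\quad\text{whenever }a_S\text{ and }x\text{ are }\ell_{k-1}\text{-adjacent}.\tag{3}$$

All the maps involved have finite range. We can therefore choose $\varepsilon_k\in(0,\varepsilon_{k-1}]$ so small that $P_k$, $Y_k$ and $R_k$ differ from their predecessors by at most $2^{-k}$, and so that

$$|B_k-B_{k-1}|\le2^{-k}\varepsilon_{k-1}^2\quad\text{in every case.}$$

The maps $P_k$, $Y_k$ and $R_k$ then converge uniformly to bounded maps $P$, $Y$ and $R$. We have $R^a(T(a))=0$ for every target $a$, and $R^a=0$ for every $a$ in the core. Put $K(a,x)=P(a)\cdot Y(x)$ and $B=B[R,K]$. In every case,

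$$|B-B_k|\le2^{-k}\varepsilon_k^2.\tag{4}$$

**Step Two. The sign of $B$.** Fix $k\ge1$ and a case with $x_i-a_i\ge-2^{-\ell_{k+1}}$. By Lemma 3, $B[r_h,\kappa_h]\ge0$ for $1\le h\le k$.

If $a_S$ and $x$ are $\ell_k$-adjacent, then (3) applies at stages $1,\dots,k$. Hence $B_k\ge0$, and (4) gives $B\ge-2^{-k}$.

Otherwise, let $h$ be the first index for which they are not $\ell_h$-adjacent, so that $1\le h\le k$. Then (3) applies at stages $1,\dots,h$, and $B[r_h,\kappa_h]\ge1$. Hence $B_h\ge\varepsilon_h^2$, and (4) gives $B\ge\varepsilon_h^2/2\ge\varepsilon_k^2/2$.

In view of (1), we have shown that for every $k\ge1$,

$$x_i-a_i\ge-2^{-\ell_{k+1}}\ \Longrightarrow\ B\ge-2^{-k},\qquad\quad x_i-a_i\ge2^{1-\ell_k}\ \Longrightarrow\ B\ge\varepsilon_k^2/2 .$$

Let $\Gamma$ be the closure of the set of pairs $(B,\,x_i-a_i)$, taken over all cases. This set is compact. Since $\ell_k\to\infty$, the two implications show that it satisfies the hypotheses of Lemma 5. We obtain an increasing homeomorphism $\theta$ with $\theta(0)=0$ such that, in every case,

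$$a_i+\theta\big(B(a,S,x,i)\big)\ge x_i.\tag{5}$$

**Step Three. The economy.** Consider the space

$$H=\mathbb R^N\times\prod_S\prod_{j\in S}\mathbb R^D .$$

For a target $a$, let $\pi(a)\in H$ have first component $R^a$ and $(S,j)$-component $P^{S,j}(a_S)$. For $x\in V(S)$ and $i\in S$, define $z_i(S,x)\in H$ as follows:

- its first component is $\mathbf 1_S/|S|-\mathbf 1_{\{i\}}$;
- for $j\in S$, its $(S,j)$-component is $\big(1-|S|\,\mathbb 1\{j=i\}\big)\,Y^{S,j}(x)$;
- its components for all other coalitions are zero.

Then

$$\sum_{i\in S}z_i(S,x)=0,\qquad \pi(a)\cdot z_i(S,x)+R_i^a=B(a,S,x,i).\tag{6}$$

We add one good to make prices positive. The number of goods is

$$m=1+\dim H=1+n+n2^{n-1}D\le9n^2\,10^n .$$

Let $\mathbf 1$ be the vector of ones in $H$, and let $C=1+\sup_a\|\pi(a)\|$. Define

$$p(a)=\big(C,\ \pi(a)+C\mathbf 1\big),\qquad \hat z_i(S,x)=\big(-\mathbf 1\cdot z_i(S,x),\ z_i(S,x)\big).$$

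Every coordinate of $p(a)$ is at least one. The identities (6) continue to hold with $p$ and $\hat z$ in place of $\pi$ and $z$.

Give every trader the endowment $\omega=(M,\dots,M)$. Here $M>0$ is chosen so large that $\omega+\hat z_i(S,x)\ge0$ for all $S$, $x$ and $i$, and $\theta(-M)\le-\frac14$. Define

$$u_i(y)=\inf_{a\in A}\Big[a_i+\theta\big(p(a)\cdot(y-\omega)+R_i^a\big)\Big].\tag{7}$$

The infimum equals a minimum over the closure of $\{(a,p(a),R^a):a\in A\}$. That set is compact, and all of its prices are at least one. The expression in brackets is jointly continuous, and it is quasiconcave and strongly monotone in $y$. It follows that $u_i$ is continuous and quasiconcave. Because the minimum is attained, $u_i$ is also strongly monotone.

By (5) and (6),

$$u_i\big(\omega+\hat z_i(S,x)\big)\ge x_i\quad\text{for all }x\in V(S)\text{ and }i\in S.\tag{8}$$

Taking $S=\{i\}$ and $x=0$ gives $u_i(\omega)\ge0$. A target with $T(a)=\{i\}$ has $R^a_i=0$ and $a_i\le\frac14$, so $u_i(0)\le\frac14+\theta(-M)\le0$. The economy is therefore classical.

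**Step Four. The economy generates $V$.** By (6) and (8), each coalition $S$ can reach every point of $V(S)$.

Conversely, suppose that an allocation $(y_i)$ for $T$ has $u_i(y_i)\ge x_i$ for all $i\in T$, where $x\in\mathbb R^T_+\setminus V(T)$. Let $t$ be the largest number with $tx\in V(T)$. Then $0\le t<1$ and $tx\in\partial V(T)$. Let $a$ be the target with $T(a)=T$ and $a_T=tx$, and put

$$b_i=p(a)\cdot(y_i-\omega)+R_i^a .$$

By (7), $\theta(b_i)\ge x_i-a_i=(1-t)x_i$. So every $b_i$ is nonnegative, and at least one is positive because $x\ne0$. But $\sum_{i\in T}b_i=R^a(T)=0$, a contradiction.

**Step Five. The competitive payoffs are the core.** Let $a$ be in the core, so that $R^a=0$. Put $y_i=\omega+\hat z_i(N,a)$. By (8), $u_i(y_i)\ge a_i$, and then (7) gives $p(a)\cdot(y_i-\omega)\ge0$. These numbers sum to zero, so each of them is zero. By (7) again, every bundle $y$ with $p(a)\cdot y\le p(a)\cdot\omega$ has $u_i(y)\le a_i$. Hence $(y_i)$ is competitive at prices $p(a)$, and its payoff is $a$.

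Conversely, a competitive payoff $x$ satisfies $x_i\ge u_i(\omega)\ge0$, so it lies in $V(N)$. Any bundle that gives $i$ more than $x_i$ costs more than her endowment. No coalition can supply such bundles to all of its members. Hence $x$ is in the core. ∎

### Proof of Theorem 2

Non-levelness is clear. Every balanced family contains a minimal one. With at most three players, the minimal balanced families are the partitions and the family of the three pairs. For partitions the required inclusion is immediate. For the three pairs, adding $x_1+x_2\le2$ and $x_1+x_3\le2$ gives the inequality that defines $V^*(N)$. So $V^*$ is totally balanced.

Let $u$ be continuous and quasiconcave on $\mathbb R^m_+$. Call a level $c$ *thick* if, for some face $\Phi$ of $\mathbb R^m_+$, the set $\{y\in\Phi:u(y)=c\}$ has nonempty interior in the span of $\Phi$. The orthant itself counts as a face. There are only countably many thick levels.

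We claim that if $c$ is not thick, $u(y)\ge c$ and $u(y')>c$, then the midpoint $w=(y+y')/2$ has $u(w)>c$. Suppose instead that $u(w)=c$. Let $\Phi$ be the smallest face containing $w$, and work within its span. The open segment from $y$ to $y'$ lies in the interior of $\Phi$. By continuity, its points near $y'$ are interior to the convex set $\{u\ge c\}\cap\Phi$. That set also contains $y$, so $w$ is interior to it. The convex set $\{u>c\}\cap\Phi$ does not contain $w$, so it lies in a closed half-space whose boundary passes through $w$. At all points near $w$ outside this half-space, $u=c$. Thus $c$ is thick, which proves the claim.

Now suppose that an economy with continuous quasiconcave utilities generates $V^*$. Choose $t\in(0,2)$ such that $2-t$ is thick for neither $u_2$ nor $u_3$. Each of the coalitions $\{1,2\}$ and $\{1,3\}$ has an allocation that gives at least $t$ to player 1 and at least $2-t$ to her partner. The coalition $\{2,3\}$ has an allocation that gives at least $2$ to both members.

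Give each player the average of her two bundles. This is an allocation for $N$. Player 1 obtains at least $t$, and by the claim players 2 and 3 each obtain more than $2-t$. The resulting payoff satisfies $2x_1+x_2+x_3>4$, so it is not in $V^*(N)$. This is a contradiction. ∎

### Proof of Corollary 1

Necessity is contained in Theorem 1. For sufficiency, let $V(N)=W$, and let $V(S)=\{0\}$ for $S\ne N$. This game is non-level. It is strictly balanced because $V(S)^\circ$ is empty for $S\ne N$. Its core is $\partial W$. Apply Theorem 1. Since $V(\{i\})=\{0\}$, the resulting economy has $u_i(\omega_i)=0$. ∎

### Proof of Corollary 2

For each coalition $S$, the set $W_S=\{x\in\mathbb R^S_+:(x,0)\in W\}$ is a non-level payoff set. As in the preceding proof, Theorem 1 gives a classical economy with trader set $S$ and utilities $u_i^S$ in which $S$ has payoff set $W_S$. Use separate goods for different coalitions, and pool the supplies. Writing $y^S$ for the part of a bundle $y$ that consists of the goods of $S$, define

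$$u_i(y)=\max\Big\{0,\ \min_{S\ni i}u_i^S(y^S)\Big\}.$$

These functions are continuous, nondecreasing and quasiconcave.

If $x\in W$, then $x_S\in W_S$ for every $S$. Dividing the goods of each $S$ among its members so as to reach $x_S$ gives every trader $i$ at least $x_i$.

Conversely, let $x$ be the utility vector of an allocation, and let $S=\{i:x_i>0\}$. If $S$ is empty, then $x=0\in W$. Otherwise $u_i^S(y_i^S)\ge x_i$ for all $i\in S$, and the members of $S$ together hold at most the total supply of the goods of $S$. By monotonicity $x_S\in W_S$, and so $x\in W$. ∎
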